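\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ot}{\tilde{\omega}_t}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of hyperk\"ahler collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tosatti and Zhang proved that when the fibers of a holomorphic Lagrangian fibration on a projective hyperk\"ahler manifold are shrunk, the hyperk\"ahler metrics converge to a compact metric space which is homeomorphic to the base and whose singular set has Hausdorff codimension at least $2$. We give a short proof, valid for every Calabi-Yau fibration over a smooth base. Both the convergence and the codimension bound come from applying the segment inequality to a single function of finite energy.
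\end{abstract}

\maketitle

\section{Introduction}
Let $(M^m,\omega_M)$ be a compact Ricci-flat K\"ahler manifold, and let $f:M\to N$ be a holomorphic surjection with connected fibers onto a compact K\"ahler manifold $(N^n,\omega_N)$, where $0<n<m$. Write $S'\subset N$ for the analytic set of critical values of $f$, and put
$$S=f^{-1}(S'),\qquad N_0=N\backslash S',\qquad M_0=M\backslash S.$$
For $0<t\leq 1$ the class $f^*[\omega_N]+t[\omega_M]$ contains a unique Ricci-flat K\"ahler metric $\ot$, by Yau \cite{Ya}.

The behavior of $\ot$ away from $S$ is well understood \cite{To1,GTZ,TWY}: as $t\to 0$, it converges locally uniformly on $M_0$ to $f^*\omega$, for a K\"ahler metric $\omega$ on $N_0$ with nonnegative Ricci curvature. The expected global picture was formulated as follows in \cite[Conjecture 1.1]{TZ}.

\begin{conjecture}\label{conj}
Let $(X,d)$ be the metric completion of $(N_0,\omega)$. Then:
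\begin{itemize}
\item[(a)] $X$ is a compact length space, in which $X\backslash N_0$ has real Hausdorff codimension at least $2$.
\item[(b)] $(M,\ot)$ converges to $(X,d)$ in the Gromov-Hausdorff sense as $t\to 0$.
\item[(c)] $X$ and $N$ are homeomorphic.
\end{itemize}
\end{conjecture}

The first cases were elliptic $K3$ surfaces with $I_1$ fibers \cite{GW} and one-dimensional bases \cite{GTZ2}. Tosatti and Zhang \cite[Theorem 1.2]{TZ} settled the case of projective hyperk\"ahler manifolds. They bound $\omega$ on a log resolution of $S'$, using special K\"ahler geometry and the nilpotent orbit theorem, and then appeal to the Cheeger-Colding theory of limit spaces. For general projective $M$, parts (b) and (c) were proved by Song-Tian-Zhang \cite{STZ}, and part (a) by Gross-Tosatti-Zhang \cite{GTZ3} under a normal crossings hypothesis. Sz\'ekelyhidi \cite{Sz} then proved all three parts for projective $M$, even over a singular base, by way of noncollapsed RCD spaces and their tangent cones.

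The purpose of this paper is to give a direct proof of the following statement, which contains the theorem of Tosatti and Zhang.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for every $f:M\to N$ as above. In particular, it holds when $M$ is a projective hyperk\"ahler manifold.
\end{theorem}

The idea is to work with the function $u=\log(-\psi)$, where $\psi$ is a quasi-plurisubharmonic function with poles along $S'$. It is infinite on $S$, but one integration by parts bounds its normalized Dirichlet energy on $(M,\ot)$ independently of $t$. By the segment inequality, $u$ therefore stays bounded along most minimal geodesics. These geodesics remain in the region where $\ot$ is close to $f^*\omega$, and this proves (b). Their limits are minimal geodesics in $N_0$, so Bishop's volume comparison holds on $X$ with the exponent $2n$. In that situation a function of finite energy can blow up only on a set of dimension at most $2n-2$, which proves (a).

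Besides the estimates from \cite{To1,TWY} which set up the problem, the proof uses Ko\l odziej's H\"older estimate, volume comparison, and the segment inequality on the smooth manifolds $(M,\ot)$. It needs no asymptotics of $\omega$ near $S'$, no resolution of singularities, and no structure theory of Ricci limit spaces or RCD spaces. As in \cite[Theorem 1.2]{TZ}, the base is assumed to be smooth, and we do not recover the results of \cite{Sz} for singular bases.

Several of the ideas are borrowed. The argument for (c) is due to Y. Li \cite[Theorem 4.1]{Li}, and was applied to $\omega$ in \cite[Section 2]{LT}; we include it in full. Keeping geodesics away from $S$ by means of logarithmic cutoff functions is the strategy of \cite[Section 2]{STZ}, where it is carried out with the coarea formula and a lemma of Gromov; compare also \cite[Theorem 3.7]{CC2}. The passage from finite energy to a dimension bound is classical \cite[Theorem 4.17]{EG}, is standard in metric spaces \cite{HK}, and was used by Hallgren-Sz\'ekelyhidi \cite[Section 2]{HS} for singular K\"ahler-Einstein spaces that satisfy the RCD condition. Our contribution is to obtain the convergence, the volume bounds and the Poincar\'e inequality directly from one estimate on $M$, namely \eqref{key} below.

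The paper is organized as follows. In section \ref{sechomeo} we list the known estimates and prove (c). In section \ref{secgh} we construct $u$ and prove (b), and in section \ref{secdim} we bound the dimension of the singular set.

\section{The homeomorphism type of the completion}\label{sechomeo}
In this section we identify $X$ with $N$. Throughout the paper $t$ is small, and $C$ denotes a positive constant that does not depend on $t$.

\subsection{Known estimates}
Since $\ot$ and $\omega_M$ are Ricci-flat, their volume forms are proportional. Hence all the metrics $\ot$ have the same normalized volume measure $\mu=\omega_M^m/\int_M\omega_M^m$. We set $\bmu=f_*\mu$, and note that $\bmu(S')=\mu(S)=0$. We use three facts about $\ot$ and $\omega$.

First, by \cite{ST} and \cite[Section 4]{To1}, we have $\omega=\omega_N+\ddbar\vp$, where $\vp$ is a bounded $\omega_N$-plurisubharmonic function on $N$, smooth on $N_0$, which solves
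\begin{equation}\label{ma}
(\omega_N+\ddbar\vp)^n=c\,\bmu,\qquad c=\int_N\omega_N^n,
\end{equation}
and $\mathrm{Ric}(\omega)\geq 0$ on $N_0$.

Second, the Schwarz lemma \cite[Lemma 3.1]{To1} gives
\begin{equation}\label{schwarz}
f^*\omega_N\leq C\ot\quad\text{on }M.
\end{equation}

Third, by \cite{TWY} (see also \cite[Section 3.3.3]{To2}), there is a fixed smooth real $(1,1)$-form $\omega_{\rm SRF}$ on $M_0$, positive along the fibers, such that $|\ot-f^*\omega-t\omega_{\rm SRF}|_{\ot}\to 0$ locally uniformly on $M_0$. On a compact set $K\subset M_0$ we have $-C_Kf^*\omega\leq\omega_{\rm SRF}\leq C_K\omega_M$. It follows that
\begin{equation}\label{local}
(1-\ve_K(t))f^*\omega\leq\ot\leq f^*\omega+\ve_K(t)\omega_M\quad\text{on }K,
\end{equation}
where $\ve_K(t)\to 0$ as $t\to 0$.

\subsection{A H\"older bound for the distance}
Let $d_N$ be the distance function of $\omega_N$. Recall that for $x,y\in N_0$, the distance $d(x,y)$ is the infimum of the $\omega$-lengths of the paths in $N_0$ from $x$ to $y$.

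\begin{proposition}\label{holder}
There is $0<\alpha<1$ such that for all $x,y\in N_0$,
\begin{equation}\label{biholder}
C^{-1}d_N(x,y)\leq d(x,y)\leq Cd_N(x,y)^\alpha.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{schwarz} and \eqref{local} we have $\omega_N\leq C\omega$, which gives the lower bound.

For the upper bound, we first check, as in \cite[Proposition 3.2]{ST}, that the density $F=f_*(\omega_M^m)/\omega_N^n$ lies in $L^{1+\ve}(N)$ for some $\ve>0$. Put $H=f^*\omega_N^n\wedge\omega_M^{m-n}/\omega_M^m$, so that $F(y)=\int_{f^{-1}(y)}H^{-1}\omega_M^{m-n}$ for $y\in N_0$. The smooth fibers all have the same volume, so Jensen's inequality gives
$$\int_NF^{1+\ve}\omega_N^n\leq C\int_MH^{-1-\ve}f^*\omega_N^n\wedge\omega_M^{m-n}=C\int_MH^{-\ve}\omega_M^m.$$
Locally $H$ is comparable to the sum of the squared moduli of the $n\times n$ minors of $df$. These are holomorphic and not all identically zero, so the last integral is finite for small $\ve$.

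By Ko\l odziej's theorem \cite{Ko}, on a compact K\"ahler manifold a bounded solution of the complex Monge-Amp\`ere equation with density in $L^{1+\ve}$ is H\"older continuous. Thus \eqref{ma} gives $\vp\in C^{2\alpha}(N)$ for some $0<\alpha<\frac12$.

Now work in one of finitely many coordinate charts covering $N$, with Euclidean balls $\mathbb{B}(w,\rho)$ and Euclidean Laplacian $\Delta$. Write $\omega=\ddbar\phi$, with $\phi$ plurisubharmonic and of class $C^{2\alpha}$, and put $h=(\Delta\phi)^{1/2}$ on $N_0$. Let $\chi\geq0$ be a cutoff function, equal to $1$ on $\mathbb{B}(w,\rho)$ and supported in $\mathbb{B}(w,2\rho)$, with $|\Delta\chi|\leq C\rho^{-2}$. Since $\Delta\phi$ is a positive measure,
$$\int_{\mathbb{B}(w,\rho)}h^2\leq\int\chi\,\Delta\phi=\int(\phi-\phi(w))\Delta\chi\leq C\rho^{2n-2+2\alpha}.$$
Hence $\fint_{\mathbb{B}(w,\rho)}h\leq C\rho^{\alpha-1}$, where $\fint$ denotes the average.

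Let $w\in N_0$. The segment $[w,z]$ misses $S'$ for almost every $z$, because $S'$ is a countable union of submanifolds of real codimension at least $2$. Its $\omega$-length is at most $C|z-w|\int_0^1h(w+s(z-w))ds$. Averaging in $z$, we get
$$\fint_{\mathbb{B}(w,2r)}d(w,z)\,dz\leq Cr\int_0^1\Big(\fint_{\mathbb{B}(w,2sr)}h\Big)ds\leq Cr\int_0^1(sr)^{\alpha-1}ds\leq Cr^\alpha.$$
If $x,y\in N_0$ are close and $r=|x-y|$, we average the inequality $d(x,y)\leq d(x,z)+d(y,z)$ over $z\in\mathbb{B}(x,r)\subset\mathbb{B}(x,2r)\cap\mathbb{B}(y,2r)$, and obtain $d(x,y)\leq Cr^\alpha$. Arbitrary points of $N_0$ are joined by a chain consisting of a bounded number of close points of $N_0$, so the upper bound follows.
\end{proof}

By \eqref{biholder}, the distances $d$ and $d_N$ have the same Cauchy sequences in $N_0$. So $d$ extends to a distance on $N$ which still satisfies \eqref{biholder}, and $X=(N,d)$, with $X\backslash N_0=S'$. This proves part (c), and shows that $X$ is compact. It is a length space because it is the completion of one.

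\section{Gromov-Hausdorff convergence}\label{secgh}
In this section we prove part (b). We write $d_t$, $B_t(p,r)$ and $\diam_t$ for the distance, open balls and diameter with respect to $\ot$.

We first recall why $\diam_t M$ is bounded (cf. \cite{To0}). Fix $p_0\in M_0$. By \eqref{local}, a fixed neighborhood $U$ of $p_0$ lies in $B_t(p_0,1)$ for all small $t$. If $R=d_t(p_0,q)>1$, then $U\subset B_t(q,R+1)\backslash B_t(q,R-1)$, so the Bishop-Gromov inequality gives $\mu(U)\leq\big(\frac{R+1}{R-1}\big)^{2m}-1$. This bounds $R$. We may thus fix $D\geq 1$ which bounds the diameters of $X$ and of $(M,\ot)$, and Bishop-Gromov gives
\begin{equation}\label{bg}
\mu(B_t(p,r))\geq (r/D)^{2m},\qquad p\in M,\quad 0<r\leq 1.
\end{equation}

\subsection{A function of finite energy}
Choose a function $\psi\leq -1$ which is smooth on $N_0$, tends to $-\infty$ at $S'$, and satisfies $\ddbar\psi\geq-\omega_N$. If $N$ is projective, take $\psi=\ve\log\sum_j|s_j|^2-C$, where the $s_j$ are sections of an ample line bundle with common zero locus $S'$. For general $N$, such a function is given by \cite[Lemma 2.1]{DP}. Define
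$$u=\log(-\psi):N\to[0,\infty].$$
This function is continuous, and is infinite exactly on $S'$. We also write $u$ for $u\circ f$, and we set $|\nabla u|_{\ot}=0$ on $S$. Since $0\leq u\leq-\psi$ and $\psi\circ f$ is quasi-plurisubharmonic, we have $u\in L^1(\mu)$.

\begin{lemma}\label{energy}
We have $\int_M|\nabla u|_{\ot}^2\,d\mu\leq C$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\chi_k$ be a smooth convex nondecreasing function on $\mathbb{R}$ which is the identity on $[-k,\infty)$ and is constant near $-\infty$. Then $\psi_k=\chi_k(\psi)$ is smooth on $N$, with $\psi_k\leq -1$ and $\ddbar\psi_k\geq-\omega_N$. The function $u_k=\log(-\psi_k)$ therefore satisfies
$$\sqrt{-1}\partial u_k\wedge\overline{\partial}u_k=\frac{-\ddbar\psi_k}{|\psi_k|}-\ddbar u_k\leq\omega_N-\ddbar u_k.$$
Pull this back to $M$, take the trace with respect to $\ot$, and integrate against $\mu$. The last term integrates to zero, and the trace of $f^*\omega_N$ is bounded by \eqref{schwarz}. Since $u_k=u$ on $\{\psi>-k\}$, the lemma follows by letting $k\to\infty$.
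\end{proof}

Almost every pair $(p,q)\in M_0\times M_0$ is joined by a unique minimal $\ot$-geodesic $\gamma^t_{pq}$ in $M$. Put
$$I_t(p,q)=\int_{\gamma^t_{pq}}|\nabla u|_{\ot}\,ds.$$
Then
\begin{equation}\label{osc}
|u(z)-u(p)|\leq I_t(p,q)\quad\text{for all }z\in\gamma^t_{pq}.
\end{equation}
This is clear if the geodesic misses $S$. Otherwise $u$ is unbounded along the part of the geodesic before it first meets $S$, and so $I_t(p,q)=\infty$.

We now use the segment inequality of Cheeger-Colding \cite[Theorem 2.11]{CC1}. Since $\mathrm{Ric}(\ot)\geq 0$, it says that if $A,W\subset M$ are Borel sets such that $W$ contains all minimal geodesics with endpoints in $A$, then every Borel function $g\geq0$ satisfies
$$\int_{A\times A}\Big(\int_{\gamma^t_{pq}}g\,ds\Big)d\mu\,d\mu\leq C_m\diam_t(A)\,\mu(A)\int_Wg\,d\mu,$$
where $C_m$ depends only on $m$. Taking $g=|\nabla u|_{\ot}$ and applying Cauchy-Schwarz gives the key estimate
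\begin{equation}\label{key}
\int_{A\times A}I_t\,d\mu\,d\mu\leq C_m\diam_t(A)\,\mu(A)\,\mu(W)^{\frac12}\Big(\int_W|\nabla u|^2_{\ot}\,d\mu\Big)^{\frac12}.
\end{equation}

\subsection{Convergence of the distance functions}
Let $\ell_t(p,q)=u(p)+I_t(p,q)$. By Lemma \ref{energy} and \eqref{key} with $A=W=M$,
\begin{equation}\label{ell}
\int_{M\times M}\ell_t\,d\mu\,d\mu\leq C.
\end{equation}
If $\ell_t(p,q)\leq L$, then by \eqref{osc} the geodesic $\gamma^t_{pq}$ lies in the compact subset $\{u\leq L\}$ of $M_0$. In that case the first inequality in \eqref{local}, together with $d_t\leq D$, gives
\begin{equation}\label{length}
d(f(p),f(q))\leq\mathrm{length}_\omega(f\circ\gamma^t_{pq})\leq d_t(p,q)+\delta_L(t),
\end{equation}
where $\delta_L(t)\geq0$ depends only on $L$ and $t$, and tends to $0$ as $t\to 0$.

\begin{proposition}\label{uniform}
The functions $E_t(p,q)=d_t(p,q)-d(f(p),f(q))$ tend to zero uniformly on $M\times M$ as $t\to 0$.
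\end{proposition}

\begin{proof}
We first show that $E_t\to0$ in $L^1(\mu\times\mu)$. Note that $|E_t|\leq D$.

Let $p,q\in M_0$. Since $f:M_0\to N_0$ is a proper submersion with connected fibers, any piecewise smooth path in $N_0$ from $f(p)$ to $f(q)$ can be lifted to a path starting at $p$, and then continued to $q$ within the fiber. By \eqref{local}, the $\ot$-length of the resulting path converges to the $\omega$-length of the original one. Hence $\limsup_{t\to0}E_t(p,q)\leq 0$, and the positive part of $E_t$ tends to zero in $L^1$ by dominated convergence.

By \eqref{ell} and \eqref{length}, we have $E_t\geq-\delta_L(t)$ outside a set of measure at most $C/L$. So the negative part of $E_t$ has integral at most $\delta_L(t)+CD/L$. Letting $t\to0$ and then $L\to\infty$, we get $\|E_t\|_{L^1}\to 0$.

Finally, \eqref{schwarz} and \eqref{biholder} give $d(f(p),f(p'))\leq Cd_t(p,p')^\alpha$ for all $p,p'\in M$. Thus, for $0<r\leq 1$, the function $E_t$ oscillates by at most $Cr^\alpha$ on $B_t(p,r)\times B_t(q,r)$. Averaging over this set and using \eqref{bg},
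$$|E_t(p,q)|\leq Cr^\alpha+(D/r)^{4m}\|E_t\|_{L^1}.$$
Now let $t\to 0$ and then $r\to 0$.
\end{proof}

Since $f$ is surjective, Proposition \ref{uniform} says that $f:(M,d_t)\to(X,d)$ is a Gromov-Hausdorff approximation whose error tends to zero. This proves part (b).

\section{The dimension of the singular set}\label{secdim}
In this section we finish the proof of part (a). We write $B(x,r)$ for the \emph{closed} ball in $X=(N,d)$.

\subsection{Volume comparison on the base}
Although $(N_0,\omega)$ need not be complete, it has enough minimal geodesics for the usual proof of volume comparison to apply.

\begin{lemma}\label{volume}
For all $x\in X$, $R>0$ and $0<s<1$,
\begin{equation}\label{bishop}
\bmu(B(x,sR))\geq s^{2n}\bmu(B(x,R)).
\end{equation}
In particular, $\bmu(B(x,r))\geq(r/D)^{2n}$ for $0<r\leq 1$.
\end{lemma}

\begin{proof}
By \eqref{ell} and Fatou's lemma, $\liminf_{k\to\infty}\ell_{1/k}(p,q)<\infty$ for almost every $(p,q)$. For such a pair there are $L$ and a sequence $t_i\to 0$ with $\ell_{t_i}(p,q)\leq L$. The paths $f\circ\gamma^{t_i}_{pq}$ lie in a fixed compact subset of $N_0$, and their lengths tend to $d(f(p),f(q))$ by \eqref{length} and Proposition \ref{uniform}. By Arzel\`a-Ascoli, after reparametrization a subsequence converges to a minimal geodesic of $(N_0,\omega)$ from $f(p)$ to $f(q)$. By Fubini, almost every $x\in N_0$ is therefore joined to almost every point of $N_0$ by a minimal geodesic in $N_0$.

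Fix such an $x$. Let $\Sigma\subset T_xN_0$ be the set of vectors $v$ with $|v|\leq R$ for which the geodesic $\tau\mapsto\exp_x(\tau v)$ is defined and minimal on $[0,1]$. Then $\exp_x(\Sigma)$ has full measure in $B(x,R)$. Moreover $\exp_x$ maps $s\Sigma$ injectively into $B(x,sR)$, since minimal geodesics do not branch. As $\mathrm{Ric}(\omega)\geq0$, Bishop's comparison along each of these geodesics shows that the Jacobian $J$ of $\exp_x$ satisfies $J(v)\leq J(sv)$ for $v\in\Sigma$. Hence
$$\mathrm{Vol}_\omega B(x,R)\leq\int_\Sigma J(v)\,dv\leq s^{-2n}\int_{s\Sigma}J(v)\,dv\leq s^{-2n}\,\mathrm{Vol}_\omega B(x,sR).$$
By \eqref{ma}, $\bmu$ is a constant multiple of $\mathrm{Vol}_\omega$, so \eqref{bishop} holds at $x$.

For arbitrary $x\in X$, take points $x_i\to x$ as above, and put $\delta_i=d(x_i,x)$. Then
$$\bmu(B(x,sR+2\delta_i))\geq\bmu(B(x_i,s(R+\delta_i)))\geq s^{2n}\bmu(B(x,R)),$$
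and we let $i\to\infty$. The last assertion follows by taking $R=D$.
\end{proof}

\subsection{The covering argument}
By Lemma \ref{energy}, the measures $f_*(|\nabla u|^2_{\ot}\mu)$ converge weakly, along some sequence $t_i\to0$, to a finite measure $\nu$ on $X$. Let $u_{x,r}$ denote the $\bmu$-average of $u$ over $B(x,r)$, which is finite since $u$ is integrable.

\begin{lemma}\label{poincare}
There is $C$ such that for all $x\in X$ and $0<r\leq 1$,
$$|u_{x,r}-u_{x,r/2}|\leq Cr^{1-n}\nu(B(x,3r))^{\frac12}.$$
\end{lemma}

\begin{proof}
Write $B_\rho=B(x,\rho)$, and let $t$ be so small that $|E_t|\leq r/2$. Then $A=f^{-1}(B_r)$ has $\diam_tA\leq 3r$. Each point of a minimal geodesic with endpoints in $A$ is within $d_t$-distance $3r/2$ of an endpoint, so it lies in $W=f^{-1}(B_{3r})$. Apply \eqref{osc} and \eqref{key}, and let $t=t_i\to 0$. Since $B_{3r}$ is closed, we obtain
$$\int_{B_r\times B_r}|u(y)-u(z)|\,d\bmu(y)\,d\bmu(z)\leq Cr\,\bmu(B_r)\,\bmu(B_{3r})^{\frac12}\nu(B_{3r})^{\frac12}.$$
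The left hand side is at least $\bmu(B_r)\bmu(B_{r/2})|u_{x,r}-u_{x,r/2}|$. To conclude, note that Lemma \ref{volume} gives
$$\frac{\bmu(B_{3r})^{\frac12}}{\bmu(B_{r/2})}\leq\frac{6^n}{\bmu(B_{r/2})^{\frac12}}\leq Cr^{-n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains only to bound the Hausdorff dimension of $S'$ in $X$. Fix $\sigma>2n-2$. We claim that for each $x\in S'$ there are arbitrarily small $r>0$ with
\begin{equation}\label{density}
\nu(B(x,r))\geq r^\sigma.
\end{equation}
If not, Lemma \ref{poincare} gives $|u_{x,r}-u_{x,r/2}|\leq Cr^{(\sigma-2n+2)/2}$ for all small $r$, and so the sequence $u_{x,2^{-j}}$ has a finite limit. This is impossible, because $u(y)\to\infty$ as $y\to x$.

Given $\delta>0$, choose for each $x\in S'$ a ball of radius less than $\delta$ which satisfies \eqref{density}. By the Vitali covering lemma, there is a countable disjoint subfamily $B(x_i,r_i)$ such that the balls $B(x_i,5r_i)$ cover $S'$. Then
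$$\sum_i(10r_i)^\sigma\leq 10^\sigma\sum_i\nu(B(x_i,r_i))\leq 10^\sigma\nu(X).$$
The bound is independent of $\delta$, so $S'$ has finite $\sigma$-dimensional Hausdorff measure for every $\sigma>2n-2$. Thus $\dim_{\mathcal{H}}S'\leq 2n-2$. Since $N_0$ is a Riemannian manifold of dimension $2n$, this proves part (a) and completes the proof.
\end{proof}

\end{document}
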